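# Quantitative Monoidal Algebra over Metric Spaces: Axiomatising Wasserstein Distances with String Diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

Lobbia, Różowski, Sarkis and Zanasi axiomatised the total variation distance between stochastic matrices with string diagrams. They asked how to treat the Kantorovich distance over arbitrary finite metric spaces, where inputs and outputs carry distances of their own.

We answer this question for every Wasserstein distance $W_p$, $1\le p\le\infty$, without extending their logic. We give a single-sorted theory with no conditional axioms, and prove it complete for a category of Hopf–Lax operators. Finite metric spaces are idempotent diagrams of this theory, and the enriched category of $W_p$-nonexpansive stochastic matrices is isomorphic to an equationally defined subcategory of its Karoubi envelope. We also refute two stronger statements. The category of nonexpansive matrices has no direct presentation by generators of bounded branching, and idempotents cannot replace the premises of every conditional theory.

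## 1 Introduction

An axiomatisation of a program distance turns numerical estimates into derivations: two programs are within $\varepsilon$ of each other exactly when $f=_\varepsilon g$ can be proved. For probabilistic programs, the appropriate distance usually depends on the data. Returning a nearby value should count as a smaller error than returning a remote one. The Wasserstein distances $W_p$, of which $W_1$ is the Kantorovich distance, take this into account.

**Quantitative Algebra.** Mardare, Panangaden and Plotkin [8] axiomatised $W_p$ in cartesian syntax, using the conditional axiom
$$x=_a y,\ \ x'=_b y'\ \ \vdash\ \ x+_\lambda x'\ =_{(\lambda a^p+(1-\lambda)b^p)^{1/p}}\ y+_\lambda y'. \tag{1}$$
Mio [9] included $p=\infty$ and showed that finite proofs suffice. In these systems the metric on the data enters through premises about variables.

**Monoidal Syntax.** String diagrams have no variables. Lobbia et al. [7] developed quantitative reasoning for them. They axiomatised stochastic matrices under the total variation distance [7, Section 5], and translated all *unconditional* quantitative algebraic theories into monoidal ones [7, Section 6]. Later calculi cover total variation for the Kronecker product [3], behavioural distance of nondeterministic processes [12], and, in a logic extended with implications, relative entropy [13]. None of these distances is parametrised by a metric on the inputs and outputs.

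**Towards Metrics on Wires.** Total variation is $W_1$ for the metric whose nonzero distances all equal $1$. The conclusion of [7] considers the corresponding category over all finite metric spaces, and leaves open how monoidal algebra can represent it. The difficulty is that a distance belongs to a pair of wires, so it cannot be recorded in the sort of either.

**Our Contribution.** For each $p\in[1,\infty]$ we define a theory $\mathsf{Was}_p$ in the original logic of [7]. It adds two kinds of generators to those for stochastic matrices: a nondeterministic *choice*, and *tolls* $\tau_a$. Its only quantitative axiom scheme is $\tau_a=_a\mathrm{id}$. The theory is complete, for all diagrams, with respect to a concrete semantics (Theorem 10).

Each finite metric space $Y$ gives an idempotent diagram $e_Y$. Our main result, Theorem 16, shows that for stochastic matrices $A,B$,
$$A;e_Y=_\varepsilon B;e_Y\ \text{ is derivable}\quad\Longleftrightarrow\quad \max_i W_p(A_i,B_i)\le\varepsilon .$$
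It also shows that nonexpansiveness of $A$ is an equation between diagrams, and identifies the nonexpansive matrices with the solutions of three equations. This extends the total variation theorem of [7] to all finite metric spaces and all exponents.

One would prefer the nonexpansive matrices to form the syntactic category itself. Theorem 18 shows that this is impossible with generators of bounded branching, whatever sorts are used. One might also hope to treat every conditional theory by idempotents. Theorem 20 gives a counterexample.

**Synopsis.** Section 2 fixes the logic and the category to be axiomatised. Section 3 presents the calculus and its semantics. Section 4 contains the main theorem and the obstruction to a direct presentation. Section 5 compares idempotents with premises, and Section 6 concludes. The longer proofs are in the appendix.

## 2 Preliminaries

**Quantitative Monoidal Theories.** SMC stands for symmetric strict monoidal category, and $f;g$ is composition in diagrammatic order. Distances lie in $[0,\infty]$ with its usual order, and $0\cdot\infty=0$. We use the inference rules that [7] uses for total variation.

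**Definition 1** ([7]). A *quantitative monoidal theory* $\mathcal U$ consists of generators, equations between diagrams, and axioms of the form $f=_\varepsilon g$. Its syntactic category $\mathcal S_{\mathcal U}$ is the SMC presented by the generators and equations. Judgments between parallel diagrams are derived from the axioms by the following rules.

- Refl, Bot: $f=_0g$ if $f=g$ in $\mathcal S_{\mathcal U}$, and always $f=_\infty g$.
- Symm, Mon: from $f=_a g$ infer $g=_af$, and $f=_bg$ for $b\ge a$.
- Triang: from $f=_ag$ and $g=_bh$ infer $f=_{a+b}h$.
- Join: from $f=_{a_i}g$ for all $i$ infer $f=_{\inf_i a_i}g$.
- Seq, Par: from $f=_af'$ and $g=_bg'$ infer $f;g=_{a+b}f';g'$ and $f\otimes g=_{\max(a,b)}f'\otimes g'$.

The distance $d_{\mathcal U}(f,g)$ is the infimum of the $\varepsilon$ for which $f=_\varepsilon g$ is derivable.

An *enriched SMC* is here an SMC with pseudometrics on its hom-sets that satisfy Seq and Par. Isomorphisms of enriched SMCs are required to be isometric on hom-sets.

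The *Karoubi envelope* of an enriched SMC has its idempotents as objects. A morphism $e\to e'$ is an $f$ with $e;f;e'=f$, and the identity of $e$ is $e$. Composition, monoidal product and distances are inherited.

**Wasserstein Distances.** Fix $p\in[1,\infty]$. For a probability vector $\theta$ and a nonnegative vector $a$, put $\|a\|_\theta=(\sum_j\theta_ja_j^p)^{1/p}$. For $p=\infty$ this means $\max\{a_j\mid\theta_j>0\}$.

A finite metric space has underlying set $\{0,\dots,n-1\}$ for some $n$, and may have infinite distances. In the sum $X+Y$ the two summands are at distance $\infty$. For distributions $\mu,\nu$ on $Y$,
$$W_p(\mu,\nu)=\min_\pi\|d_Y\|_\pi ,$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. We need Kantorovich duality in the following finite form [16, Theorem 5.10]. For every $C\colon Y\times Y\to[0,\infty]$,
$$\min_\pi\sum_{y,z}\pi(y,z)C(y,z)=\sup\big\{\langle\mu,\psi\rangle-\langle\nu,\varphi\rangle\ \big|\ \psi,\varphi\in\mathbb R^Y,\ \psi_y-\varphi_z\le C(y,z)\text{ for all }y,z\big\}. \tag{2}$$

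**Definition 2.** The enriched SMC $\mathsf{WStoch}_p$ has finite metric spaces as objects. A morphism $X\to Y$ is a stochastic matrix $A$, with a column $A_i$ for each $i\in X$, which is *nonexpansive*: $W_p(A_i,A_j)\le d_X(i,j)$ for all $i,j$. Composition is matrix multiplication, the monoidal product is direct sum, and the distance is $W_p(A,B)=\max_iW_p(A_i,B_i)$.

Closure under composition is the usual *gluing* argument. If $\pi$ couples $\mu$ with $\nu$ on $X$, and $\pi^{ij}$ optimally couples $A_i$ with $A_j$, then $\pi'=\sum_{i,j}\pi(i,j)\pi^{ij}$ couples $\mu;A$ with $\nu;A$, and $\|d_Y\|_{\pi'}\le\|d_X\|_\pi$.

**Example 3.** The category in the open question of [7] is $\mathsf{WStoch}_1$. Its full subcategory on the spaces whose nonzero distances all equal $1$ is the enriched category $\mathsf{FStoch}_{\mathsf{tv}}$ axiomatised there.

## 3 A Calculus of Coins, Choices and Tolls

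### 3.1 Background: Terms as String Diagrams

Take an algebraic theory, and regard each $k$-ary operation $o$ as a generator $1\to k$. Add a commutative monoid $\nabla\colon2\to1$, $\eta\colon0\to1$ and the naturality equations
$$\nabla;o=(o\otimes o);\nabla^{(k)},\qquad \eta;o=\eta^{\otimes k},$$
where $\nabla^{(k)}\colon 2k\to k$ merges wire $i$ with wire $k+i$. Finally, add the equations of the theory, written as diagrams.

By the mirror image of [1, Theorem 6.1], the morphisms $n\to m$ of the resulting SMC are the $n$-tuples of terms in $m$ variables, modulo the theory. The composite $f;g$ is the substitution $f(g)$, and $\otimes$ concatenates tuples over disjoint variables. We can therefore use terms as a notation for diagrams.

The theory of *convex algebras* has operations $+_\lambda$ for $\lambda\in[0,1]$, and equations
$$x+_1y=x,\qquad x+_\lambda x=x,\qquad x+_\lambda y=y+_{1-\lambda}x,$$
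$$(x+_{\lambda'} y)+_\lambda z=x+_{\lambda\lambda'}\big(y+_{(\lambda-\lambda\lambda')/(1-\lambda\lambda')}z\big)\qquad(\lambda\lambda'\neq1).$$
Its terms modulo these equations are the distributions $\sum_j\theta_jx_j$, and its SMC is that of stochastic matrices under direct sum [4]. We identify a stochastic matrix with its diagram.

### 3.2 The Quantitative Monoidal Theory $\mathsf{Was}_p$

**Definition 4.** The theory $\mathsf{Was}_p$ is obtained as in Section 3.1 from *coins* $+_\lambda\colon1\to2$, a *choice* $\wedge\colon1\to2$, and *tolls* $\tau_a\colon1\to1$ of *length* $a\in[0,\infty)$. The coins form a convex algebra, and $\wedge$ is associative, commutative and idempotent. We write $t\le t'$ for the equation $t\wedge t'=t$. The remaining equations are

$$(x\wedge y)+_\lambda z=(x+_\lambda z)\wedge(y+_\lambda z), \tag{D}$$

$$\tau_0x=x,\qquad \tau_a\tau_bx=\tau_{a+b}x,\qquad \tau_a(x\wedge y)=\tau_ax\wedge\tau_ay,\qquad x\le\tau_ax, \tag{T}$$

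$$\tau_ax+_\lambda\tau_by\ \le\ \tau_{\|(a,b)\|_{(\lambda,1-\lambda)}}(x+_\lambda y). \tag{M}$$

For $p=1$ we require equality in (M). The quantitative axioms are

$$\tau_a=_a\mathrm{id}_1. \tag{Q}$$

Read as a diagram, (M) moves two tolls from the outputs of a coin to its input. It is an unconditional counterpart of (1). The equations without tolls are those of convex semilattices [2, 10].

We apply $\le$, $\tau_a$ and $+_\lambda$ to tuples componentwise.

**Lemma 5.** *All terms are monotone for $\le$, and the following are provable:*

1. *$\tau_ax\le\tau_bx$ for $a\le b$;*
2. *$t(\tau_ax_0,\dots,\tau_ax_{m-1})\le\tau_at(x_0,\dots,x_{m-1})$ for every term $t$;*
3. *$\sum_j\theta_j\tau_{a_j}x_j\le\tau_{\|a\|_\theta}\sum_j\theta_jx_j$.*

*Proof.* Every operation distributes over $\wedge$ in each argument, so it is monotone. Item 1 follows from (T). Item 2 follows by induction on $t$, using (T), and (M) with $a=b$. Item 3 follows from (M) by induction on the number of summands. ∎

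### 3.3 Distances in the Syntactic Category

Tolls allow bounds on distances to be expressed as equations.

**Proposition 6.** *If $f\le\tau_\varepsilon g$ and $g\le\tau_\varepsilon f$ are provable, then $f=_\varepsilon g$ has a finite derivation. Moreover,*
$$d_{\mathsf{Was}_p}(f,g)=\inf\{\varepsilon\mid f\le\tau_\varepsilon g\text{ and }g\le\tau_\varepsilon f\text{ are provable}\}.$$

*Proof.* For each component, the hypotheses give
$$f_i=\wedge;(\mathrm{id}\otimes\tau_\varepsilon);\langle f_i,g_i\rangle,\qquad g_i=\wedge;(\tau_\varepsilon\otimes\mathrm{id});\langle f_i,g_i\rangle .$$
By (Q), Symm and Par we have $\mathrm{id}\otimes\tau_\varepsilon=_\varepsilon\tau_\varepsilon\otimes\mathrm{id}$. Hence $f_i=_\varepsilon g_i$ by Seq. A tuple is the monoidal product of its components followed by merges, so Par and Seq give $f=_\varepsilon g$.

Write $\rho(f,g)$ for the infimum in the statement. We have shown $d_{\mathsf{Was}_p}\le\rho$. For the converse it suffices that $\rho$ satisfies (Q) and the rules. By (T) it is a pseudometric that satisfies (Q), and it satisfies Par by Lemma 5(1). For Seq, if $f\le\tau_af'$ and $g\le\tau_bg'$, then Lemma 5(2) gives
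$$f(g)\le\tau_af'(\tau_bg')\le\tau_{a+b}f'(g').$$
The same holds with primed and unprimed terms exchanged. ∎

### 3.4 The Hopf–Lax Model

We interpret a toll as a distance to be travelled at a freely chosen speed. For $a,\sigma\in[0,\infty)$, the *cost* $c(a,\sigma)$ of travelling distance $a$ in time $\sigma$ is defined as follows.

- For $p=1$, $c(a,\sigma)=a$.
- For $1<p<\infty$, $c(a,\sigma)=a^p\sigma^{1-p}$, with $c(0,0)=0$ and $c(a,0)=\infty$ for $a>0$.
- For $p=\infty$, $c(a,\sigma)$ is $0$ if $a\le\sigma$, and $\infty$ otherwise.

In each case $c$ is lower semicontinuous, nondecreasing in $a$ and nonincreasing in $\sigma$, with $c(0,\sigma)=0$ and $c(a,a)<\infty$. It is convex and positively homogeneous in the pair $(a,\sigma)$, hence subadditive. It also satisfies
$$\sum_j\theta_j\,c(a_j,\sigma)=c(\|a\|_\theta,\sigma). \tag{3}$$

A *history* is a function $h\colon[0,|h|)\to\mathbb N$ obtained by concatenating finitely many constant functions on bounded half-open intervals. Histories form a monoid under concatenation, with unit $\emptyset$. We write $h\preceq h'$ if $h$ is a prefix of $h'$.

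**Definition 7.** Let $\mathbb H_p$ be the set of real functions on histories that are nondecreasing for $\preceq$. Coins act by pointwise convex combination, choice by pointwise minimum, and tolls by
$$(\tau_aF)(h)=\inf_k\big[F(hk)+c(a,|k|)\big],$$
where $k$ ranges over histories.

This is the Hopf–Lax formula familiar from optimal transport [16], except that time is allowed to branch.

**Lemma 8.** *These operations are well defined on $\mathbb H_p$ and satisfy the equations of $\mathsf{Was}_p$.*

The operators denoted by diagrams have an explicit form. A *tree* is a term without $\wedge$ whose coins have biases in $(0,1)$. It is *reduced* if its tolls have positive lengths. By (D) and (T), every term provably equals a finite nonempty meet of reduced trees.

Each node $v$ of a tree $T$ has a *weight* $w_v>0$, the probability of reaching it from the root. We write $r_v$ for the length of a toll $v$, and $x_{y(l)}$ for the variable at a leaf $l$. The leaf weights induce a distribution $\mu_T$ on variables. We put $b_T=\sum_vw_vr_v$, summing over the tolls.

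A *schedule* for $T$ assigns a history $k_v$ to each toll. We write $h_l$ for the concatenation of these histories along the path from the root to $l$. Induction on $T$ gives, for a tuple $u$ in $\mathbb H_p$,
$$T(u)(h)=\inf_{\text{schedules}}\Big[\sum_vw_v\,c(r_v,|k_v|)+\sum_lw_l\,u_{y(l)}(hh_l)\Big]. \tag{4}$$

**Definition 9.** The category $\mathsf{HL}_p$ has natural numbers as objects. Its morphisms $n\to m$ are the maps $\mathbb H_p^m\to\mathbb H_p^n$ whose components are finite nonempty minima of operators (4). They compose as maps, and the monoidal product is the cartesian one. The distance between $f$ and $g$ is the infimum of the $\varepsilon$ such that $f(u)\le\tau_\varepsilon g(u)$ and $g(u)\le\tau_\varepsilon f(u)$ for all $u$.

For $p=1$ we have $\tau_aF=F+a$. Thus $\mathsf{HL}_1$ consists of tuples of Bellman operators $\varphi\mapsto\min_i(\langle\mu_i,\varphi\rangle+b_i)$ with $b_i\ge0$, under the supremum distance.

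**Theorem 10.** *An inequation $t\le t'$ is provable in $\mathsf{Was}_p$ if and only if $t(u)\le t'(u)$ for every tuple $u$ of bounded elements of $\mathbb H_p$. Consequently, the interpretation $\mathcal S_{\mathsf{Was}_p}\to\mathsf{HL}_p$ is an isomorphism of enriched SMCs.*

Lemma 8 and Theorem 10 are proved in Appendix A.

## 4 Axiomatising Wasserstein Distances

### 4.1 Metric Spaces as Idempotent Diagrams

**Definition 11.** For a metric space $Y$ with $m$ points, $e_Y\colon m\to m$ is the diagram with components
$$(e_Y)_y=\bigwedge_{z\,:\,d(y,z)<\infty}\tau_{d(y,z)}\,x_z .$$
A tuple $(u_y)_{y\in Y}$ of terms, or of elements of $\mathbb H_p$, is *$Y$-short* if $u_y\le\tau_{d(y,z)}u_z$ whenever $d(y,z)<\infty$.

In this diagram, input $y$ may choose any output $z$ at finite distance, and pays the toll $d(y,z)$ on the way.

**Lemma 12.** *A tuple $u$ is $Y$-short if and only if $e_Y(u)=u$. The tuple $e_Y$ is $Y$-short, so $e_Y$ is idempotent. Tuples whose components are all equal are $Y$-short, and so are midpoints of $Y$-short tuples. Finally, $e_{X+Y}=e_X\otimes e_Y$.*

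*Proof.* The meet defining $e_Y(u)_y$ includes $u_y$, which gives the first claim. By (T) and the triangle inequality,
$$\tau_{d(y,z)}(e_Y)_z=\bigwedge_{z'}\tau_{d(y,z)+d(z,z')}x_{z'}\ \ge\ (e_Y)_y .$$
The next two claims follow from $x\le\tau_ax$ and Lemma 5(2). The last holds by definition. ∎

**Proposition 13.** *Let $\mu,\nu$ be distributions on $Y$, and let $\varepsilon<\infty$. Then $\mu(e_Y)\le\tau_\varepsilon\nu(e_Y)$ is provable if and only if $W_p(\mu,\nu)\le\varepsilon$.*

*Proof.* Write $e=e_Y$. Suppose that a coupling $\pi$ has $\|d\|_\pi\le\varepsilon$. We follow the coupling argument of [8]. Summing over the support of $\pi$, Lemmas 12 and 5 give
$$\mu(e)=\sum\pi(y,z)\,e_y\ \le\ \sum\pi(y,z)\,\tau_{d(y,z)}e_z\ \le\ \tau_\varepsilon\sum\pi(y,z)\,e_z=\tau_\varepsilon\nu(e).$$

Conversely, suppose that the inequation is provable. Put $\sigma=1$ if $p<\infty$, and $\sigma=\varepsilon$ if $p=\infty$. Extend $c$ by the value $\infty$ at infinite distances and at negative times. Let $\psi,\varphi\in\mathbb R^Y$ satisfy $\psi_y-\varphi_z\le c(d(y,z),\sigma)$ for all $y,z$, and define
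$$u_y(h)=\min\Big\{\max\psi,\ \min_z\big[\varphi_z+c(d(y,z),\sigma-|h|)\big]\Big\}.$$
Each $u_y$ is bounded and nondecreasing. Monotonicity and subadditivity of $c$ give
$$c(d(y,z),\sigma-|h|)\le c(d(y,y'),|k|)+c(d(y',z),\sigma-|hk|).$$
Hence $u_y(h)\le u_{y'}(hk)+c(d(y,y'),|k|)$ for all $h,k$. So $u$ is $Y$-short, and Lemmas 8 and 12 yield $\mu(u)\le\tau_\varepsilon\nu(u)$.

Take any $k$ with $|k|=\sigma$. Since $u_y(\emptyset)\ge\psi_y$ and $u_y(k)\le\varphi_y$,
$$\langle\mu,\psi\rangle\le\mu(u)(\emptyset)\le\nu(u)(k)+c(\varepsilon,\sigma)\le\langle\nu,\varphi\rangle+c(\varepsilon,\sigma).$$
By (2), some coupling satisfies $\sum\pi(y,z)c(d(y,z),\sigma)\le c(\varepsilon,\sigma)$. For our choice of $\sigma$, this says $\|d\|_\pi\le\varepsilon$. ∎

### 4.2 Quantitative Axiomatisation of $\mathsf{WStoch}_p$

We now single out the diagrams that represent matrices. Let $\nabla_n\colon n\to1$ merge all wires, and let $\mathsf{mix}_n\colon n\to2n$ be the tuple of fair coins $(x_i+_{1/2}x_{n+i})_{i<n}$.

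**Definition 14.** Let $X$ and $Y$ have $n$ and $m$ points. A morphism $f\colon n\to m$ of $\mathcal S_{\mathsf{Was}_p}$ is an *affine diagram $X\to Y$* if
$$e_X;f;e_Y=f,\qquad f;\nabla_m=\nabla_n,\qquad f;\mathsf{mix}_m;(e_Y\otimes e_Y)=\mathsf{mix}_n;(f\otimes f).$$

**Lemma 15.** *Every affine diagram $X\to Y$ equals $A;e_Y$ for some stochastic matrix $A$.*

The proof is in Appendix B. We can now state the main result.

**Theorem 16.** *Let $p\in[1,\infty]$. Let $X,Y$ be finite metric spaces, and let $A,B$ be stochastic matrices from the points of $X$ to the points of $Y$.*

1. *$A$ is nonexpansive if and only if $e_X;A;e_Y=A;e_Y$ is provable in $\mathsf{Was}_p$.*
2. *$A;e_Y=_\varepsilon B;e_Y$ is derivable if and only if $\max_iW_p(A_i,B_i)\le\varepsilon$. In that case it has a finite derivation.*
3. *The idempotents $e_X$ and the affine diagrams form a symmetric monoidal subcategory of the Karoubi envelope of $\mathcal S_{\mathsf{Was}_p}$. The assignment $X\mapsto e_X$, $A\mapsto A;e_Y$ is an isomorphism of enriched SMCs from $\mathsf{WStoch}_p$ onto this subcategory.*

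*Proof.* (1) By Lemma 12, the equation says that $A_i(e_Y)\le\tau_{d_X(i,j)}A_j(e_Y)$ whenever $d_X(i,j)<\infty$. By Proposition 13, this is nonexpansiveness.

(2) The case $\varepsilon=\infty$ is Bot. Let $\varepsilon<\infty$. If the judgment is derivable, Propositions 6 and 13 give $W_p(A_i,B_i)\le\varepsilon'$ for all $i$ and all $\varepsilon'>\varepsilon$. Conversely, if the bound holds, Proposition 13 and the symmetry of $W_p$ give both hypotheses of Proposition 6.

(3) Let $A$ be nonexpansive. Then $A;e_Y$ satisfies the first equation of Definition 14 by item 1. It satisfies the second because $e_Y$ fixes $(x,\dots,x)$. It satisfies the third because $e_Y$ fixes $e_Y(x)+_{1/2}e_Y(x')$, and matrices preserve convex combinations.

Conversely, an affine diagram is $A;e_Y$ for some $A$ by Lemma 15, and this $A$ is nonexpansive by item 1. So the assignment is surjective on hom-sets. By item 2 it is isometric, hence injective. It is injective on objects, since Proposition 13 for Dirac distributions recovers $d_Y$ from $e_Y$.

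Identities are sent to the idempotents $e_X$. For nonexpansive $A'\colon Y\to Z$, item 1 gives $(A;e_Y);(A';e_Z)=A;A';e_Z$. Monoidal products and symmetries are preserved because $e_{X+Y}=e_X\otimes e_Y$. ∎

**Remark 17.** For spaces of diameter at most $\kappa<\infty$ there is a variant of the theory: read (M) as an inequation also for $p=1$, and add the axiom $x\le\tau_\kappa y$. Items 1 and 2 hold for this variant (Appendix B). If all nonzero distances of $Y$ equal $\kappa$, then $e_Y$ becomes the identity. For $p=\kappa=1$, item 2 then says that $A=_\varepsilon B$ is derivable exactly when the total variation distance is at most $\varepsilon$. These are precisely the judgments derivable in the theory of [7, Section 5.3].

### 4.3 No Direct Presentation with Bounded Branching

The *branching* of a stochastic matrix is the largest number of nonzero entries in one of its columns. Ordinary stochastic matrices are generated by those of branching at most $2$, and the axiomatisation in [7] rests on this fact. We show that no bound suffices once the matrices must be nonexpansive.

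Let $C_n$ be $\mathbb Z/n$ with the metric of the $n$-cycle. For a prime $q$, let $K^q\colon C_3\to C_{3q}$ send $i$ to the uniform distribution on the points congruent to $i$ modulo $3$. The shift $y\mapsto y+1$ couples consecutive columns at distance $1$. So $K^q$ is nonexpansive for every $p$.

**Theorem 18.** *For every $p\in[1,\infty]$ and every prime $q$, every factorisation $K^q=A^1;\dots;A^N$ in $\mathsf{WStoch}_p$ has a factor of branching at least $q$.*

*Proof.* Write $A^t\colon Y_{t-1}\to Y_t$, so that $Y_0=C_3$ and $Y_N=C_{3q}$. We record the future of each point as a nested distribution (cf. [11]). Put $B_N=C_{3q}$, and let $B_{t-1}$ be the set of finitely supported distributions on $B_t$. Define $\beta_t\colon Y_t\to B_t$ by letting $\beta_N$ be the identity and $\beta_{t-1}(y)$ the pushforward of the column $A^t_y$ along $\beta_t$. The shift $s$ of $C_{3q}$ acts on every $B_t$ by pushforward.

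We first show that $\beta_0(i+1)=s\beta_0(i)$. Start from the Dirac distribution $\pi_0$ at $(i,i+1)$, and glue optimal couplings along the factors. This gives distributions $\pi_t$ on $Y_t\times Y_t$ with $\|d\|_{\pi_t}\le1$.

Every pair $(y,y')$ in the support of $\pi_N$ satisfies $y'\equiv y+1\pmod 3$, so $d(y,y')\ge1$. Since $\|d\|_{\pi_N}\le1$, all these distances equal $1$, and therefore $y'=y+1$.

Suppose that $\beta_t(y')=s\beta_t(y)$ on the support of $\pi_t$, and let $(z,z')$ be in the support of $\pi_{t-1}$. The columns $A^t_z$ and $A^t_{z'}$ have a coupling supported inside the support of $\pi_t$. Hence $\beta_{t-1}(z')=s\beta_{t-1}(z)$. Descending induction proves the claim.

It follows that $s^3$ fixes $\beta_0(0)$, and $(s^3)^q$ is the identity. Suppose that every factor has branching less than $q$. If $s^3$ fixes $\beta_{t-1}(y)$, it permutes the support of that distribution. Its orbits have size $1$ or $q$, and the support has fewer than $q$ elements. So $s^3$ fixes each of them, and in particular it fixes some $\beta_t(y')$. By induction, $s^3$ fixes a point of $C_{3q}$. This is impossible, since $q\ge2$. ∎

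**Corollary 19.** *If a monoidal theory, with any set of sorts, presents an SMC equivalent to $\mathsf{WStoch}_p$, then its generators denote matrices of unbounded branching.*

*Proof.* Every diagram is a sequential composite of symmetries and layers $\mathrm{id}\otimes g\otimes\mathrm{id}$ with $g$ a generator. The isomorphisms of $\mathsf{WStoch}_p$ are permutation matrices. A bound for the generators would therefore bound the factors of every $K^q$, contradicting Theorem 18. ∎

Theorem 18 also excludes labelling each whole cross-section of a diagram of coins and merges with a metric, and requiring every layer to be nonexpansive.

## 5 Comparison with Related Work: Premises vs Idempotents

Several ingredients above are classical. A metric is an idempotent min-plus matrix, as in Lawvere's treatment [6]. The laws (T) are a finitary form of the correspondence between quantale modules and cocomplete enriched categories [15]. Split idempotents serve as types in categorical quantum mechanics [14].

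Closer to optimal transport, the semantic content of Theorem 16(1) resembles Kuwada's duality between Wasserstein contraction and gradient estimates [5], whose proof uses the Hopf–Lax semigroup. Watanabe and Isobe [17] compose min-plus cost matrices as string diagrams in order to solve transport problems.

The closest axiomatisations are the conditional ones of [8, 9]. Where those assume that the variables satisfy the distances of $Y$, we substitute $e_Y$ for the variables. It is natural to ask whether this works for every conditional theory, which would remove the word "unconditional" from the translation theorem of [7, Section 6].

To make the question precise, let $\mathcal U$ be a quantitative algebraic theory in the sense of [8]. Its algebras are metric spaces whose operations are nonexpansive for the maximum metric. Let $\mathcal K_{\mathcal U}$ have finite metric spaces as objects, and nonexpansive maps from $X$ to the free algebra on $Y$ as morphisms $X\to Y$. It carries the supremum distance and is monoidal under $+$.

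Let $\mathbf 2$ and $I$ be the two-point spaces with distances $\infty$ and $1$, and let $j\colon\mathbf 2\to I$ be the identity on points. If the premise $x=_1x'$ is represented by an idempotent on two wires, then $j$ acquires a *section*: a morphism $r$ with $r;j=\mathrm{id}_I$. In the Karoubi envelope of Theorem 16, this section is $e_I$.

**Theorem 20.** *Let $\mathcal U$ have constants $\mathsf b,\mathsf c$, ternary operations $g_1,g_2$, and the axioms*
$$\vdash\mathsf b=_1\mathsf c,\qquad\qquad x=_1x'\ \vdash\ g_1(x,x',\mathsf c)=g_2(x,x',\mathsf c).$$
*No strict monoidal functor $\Phi$ from $\mathcal K_{\mathcal U}$ to an enriched SMC is isometric on hom-sets and sends $j$ to a morphism with a section.*

The proof, in Appendix C, shows that a section reduces a distance of at least $3$ to at most $2$. For Wasserstein distances, the model $\mathbb H_p$ rules out such shortcuts.

## 6 Conclusions

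Metric information on inputs and outputs can be expressed inside the unconditional, single-sorted logic of [7]. This gives a complete calculus for every Wasserstein distance over every finite metric space. The category $\mathsf{WStoch}_p$ is obtained by equations inside a Karoubi envelope, and it has no direct presentation with bounded branching.

We have not characterised the conditional theories whose premises can be replaced by idempotents. By Theorems 16 and 20, they include the Wasserstein theories but not all theories. We have also treated only the direct sum, as in [7]. The Kronecker product over products of metric spaces is left for future work.

## Appendix

### A Proofs of Section 3

*Proof of Lemma 8.* We have $F(h)\le(\tau_aF)(h)<\infty$, because $F$ is nondecreasing, $c\ge0$ and $c(a,a)<\infty$. Since $c(a,|h'k|)\le c(a,|k|)$, we also have $(\tau_aF)(h)\le(\tau_aF)(hh')$. So $\tau_aF\in\mathbb H_p$ and $F\le\tau_aF$.

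The equations without tolls hold pointwise. The equations $\tau_0F=F$ and $\tau_a(F\wedge F')=\tau_aF\wedge\tau_aF'$ are immediate. Next,
$$(\tau_a\tau_bF)(h)=\inf_{k,k'}\big[F(hkk')+c(a,|k|)+c(b,|k'|)\big].$$
By subadditivity this is at least $(\tau_{a+b}F)(h)$. Splitting a history in the ratio $a:b$ and using homogeneity gives the reverse inequality.

For (M), restrict the two infima on its left side to a common $k$ and apply (3). For $p=1$ equality holds, because $\tau_aF=F+a$. ∎

For completeness when $p>1$, we fit trees into the branching time of a fixed reduced tree $T$. Let $L$ be its set of leaves and $V$ its set of tolls, regarded as a subset of $\mathbb N$. The *reference schedule* gives $v\in V$ the constant history $k_v$ with value $v$ and duration $r_v$. For $l\in L$, the notation $h_l$ refers to this schedule. Primed letters denote tolls and leaves of other trees.

**Definition A.1.** A *plan* for a tree $S$ consists of

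- a schedule $(k_{v'})$ for $S$;
- a variable-preserving map $\chi$ from the leaves of $S$ to $L$, with $h_{l'}\preceq h_{\chi(l')}$ for all $l'$;
- numbers $a_{v'v}\ge0$, for tolls $v'$ of $S$ and $v\in V$, with $\sum_va_{v'v}=r_{v'}$.

Let $\sigma_{v'v}$ be the time during which $k_{v'}$ has value $v$. The *mass* and *energy* of the plan are the vectors
$$m_l=\sum_{\chi(l')=l}w_{l'}\quad(l\in L),\qquad E_v=\sum_{v'}w_{v'}\,c(a_{v'v},\sigma_{v'v})\quad(v\in V).$$

**Lemma A.2.** *Let $p>1$. Suppose that $S$ has a plan with $m_l=w_l$ and $E_v\le w_vc(r_v,r_v)$ for all $l,v$. Then $S\le T$ is provable.*

*Proof.* We first subdivide both trees so that their tolls line up.

Insert a toll $\tau_0$ directly above each leaf of $S$, and schedule it so that $h_{l'}=h_{\chi(l')}$. This changes neither mass nor energy. The part of $k_{v'}$ with value $v$ occupies a subinterval of $k_v$, whose position is determined by the histories of the tolls above $v'$. Cut each $k_v$ at the endpoints of all these subintervals. Call the resulting intervals *pieces*, and write $\sigma_j>0$ for the duration of piece $j$.

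Each $k_{v'}$ is now a concatenation of pieces. Replace $v'$ by a sequence of tolls, one *assigned* to each of these pieces. The toll assigned to a piece $j$ of $k_v$ gets length $a_{v'v}\sigma_j/\sigma_{v'v}$. Since $p>1$ and the energy is finite, $\sigma_{v'v}=0$ implies $a_{v'v}=0$. So the new lengths add up to $r_{v'}$, and the new tree $S^*$ provably equals $S$.

The path to a leaf $l'$ of $S^*$ meets exactly one toll for each piece of $h_{\chi(l')}$, in order. Hence the tolls assigned to a piece $j$ of $k_v$ have total weight $\sum_{l\text{ below }v}m_l=w_v$. Let $\theta^j$ be their weights divided by $w_v$, and let $\rho_j$ be the $\|\cdot\|_{\theta^j}$-norm of their lengths. By homogeneity, (3) and subadditivity, with sums over the pieces of $k_v$,
$$w_v\,c(r_v,r_v)\ \ge\ E_v=w_v\sum_jc(\rho_j,\sigma_j)\ \ge\ w_v\,c\Big(\sum_j\rho_j,\ r_v\Big).$$
It follows that $\sum_j\rho_j\le r_v$. Replace each toll $v$ of $T$ by the sequence of tolls $\tau_{\rho_j}$. The resulting tree $T^*$ has one toll for each piece, and $T^*\le T$ is provable.

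It remains to prove $S^*\le T^*$. Let $T_j=\tau_{\rho_j}U_j$ be the subtree of $T^*$ at piece $j$. Let $S_j$ be the $\theta^j$-mixture of the subtrees of $S^*$ rooted at the tolls assigned to $j$. We prove $S_j\le T_j$ by induction from the leaves upwards.

By Lemma 5(3), $S_j\le\tau_{\rho_j}U'_j$, where $U_j'$ is the $\theta^j$-mixture of the arguments of those tolls. Now $U_j$ is a convex combination of the leaves $l$ and subtrees $T_{j'}$ that follow $j$ with no toll in between. Group the corresponding summands of $U'_j$ by their image under $\chi$, or by their assigned piece. Each group has the same total weight as its counterpart in $T^*$, by $m_l=w_l$ and the computation of weights above.

The convex algebra laws therefore show that $U'_j$ is the same convex combination as $U_j$, with $S_{j'}$ in place of $T_{j'}$. By the induction hypothesis $U'_j\le U_j$, so $S_j\le T_j$. The same grouping at the roots gives $S^*\le T^*$. ∎

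**Lemma A.3.** *Let $S_1,\dots,S_n$ be trees. Let $\Omega\subseteq\mathbb R^L\times\mathbb R^V$ consist of the pairs $(m,E')$ such that some $S_i$ has a plan with mass $m$ and energy $E\le E'$. Then the convex hull of $\Omega$ is closed.*

*Proof.* Fix $i$ and $\chi$, for which there are finitely many choices. The schedule of a plan is then determined by its durations. They are subject to one constraint for each toll $v'$: the total duration from the root to the end of $v'$ is at most the duration of the longest common prefix of the $h_{\chi(l')}$ with $l'$ below $v'$.

So the durations and the numbers $a_{v'v}$ range over a compact set. On this set the $\sigma_{v'v}$ are continuous, and hence $E$ is lower semicontinuous. Thus $\Omega$ is closed. Moreover, $m$ takes finitely many values.

Consider a convergent sequence in the convex hull. By Carathéodory's theorem, write its members as convex combinations of a fixed number of points of $\Omega$. Pass to a subsequence along which the coefficients converge and the masses of these points are constant.

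Energies are nonnegative, so the points whose coefficient has a positive limit stay bounded. We may assume that they converge in $\Omega$. In the limit, the other points contribute zero mass and nonnegative energy. The limit of the sequence is thus obtained from a point of the convex hull by increasing its energy coordinates, and so lies in the convex hull. ∎

*Proof of Theorem 10.* Soundness is Lemma 8. For the converse, we may assume that $t=S_1\wedge\dots\wedge S_n$ and $t'=T$, where all these trees are reduced. For any convex combination $S$ of the $S_i$, repetitions allowed, $t\le S$ is provable by monotonicity and idempotence of coins. Suppose that $t\le T$ is not provable. We construct a bounded tuple $u$ with $t(u)(\emptyset)>T(u)(\emptyset)$.

*Case $p>1$.* Let $z=\big((w_l)_{l\in L},(w_vc(r_v,r_v))_{v\in V}\big)$, and let $\Omega$ be as in Lemma A.3. If $z$ were a convex combination of points of $\Omega$, their plans would combine into a plan for the corresponding combination $S$ of the $S_i$. Lemma A.2 would give $t\le S\le T$. So $z$ lies outside the closed convex hull of $\Omega$.

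There are therefore a real number $\xi$ and a linear functional $\Lambda(m,E)=\langle\varphi,m\rangle+\langle\alpha,E\rangle$ with
$$\Lambda(z)<\xi\le\Lambda(\omega)\qquad\text{for all }\omega\in\Omega. \tag{5}$$
We may assume that every $\alpha_v$ is positive. If $\Omega$ is empty, any positive $\alpha$ will do, with $\xi$ large. Otherwise $\alpha\ge0$, because $\Omega$ is upward closed in the energy coordinates. A small increase of $\alpha$ then preserves (5), because energies are nonnegative.

Put $\zeta_v=\alpha_v^{-1/(p-1)}$, or $\zeta_v=1$ if $p=\infty$. In both cases
$$c(a,\zeta_v\sigma)=\alpha_v\,c(a,\sigma). \tag{6}$$
Let $h\mapsto\hat h$ be the automorphism of the monoid of histories that stretches time spent at each value $v\in V$ by the factor $\zeta_v$. Let $w_{\min}$ be the least weight of a leaf of any $S_i$. Choose $N>\max_l|\varphi_l|$ with $w_{\min}N-\max_l|\varphi_l|\ge\xi$, and define
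$$u_y(h)=\min\big(\{N\}\cup\{\varphi_l\mid l\in L,\ y(l)=y,\ h\preceq\hat h_l\}\big).$$
These functions are bounded and nondecreasing. Using the stretched reference schedule in (4), we obtain $T(u)(\emptyset)\le\Lambda(z)<\xi$ from (6).

Now take any schedule for some $S_i$, and write it as $(\hat k_{v'})$. We show that its value in (4), at $h=\emptyset$, is at least $\xi$. This is clear if the value is infinite. It follows from the choice of $N$ if $u$ takes the value $N$ at some leaf.

In the remaining case, choose for each leaf $l'$ a leaf $\chi(l')\in L$ that attains the minimum defining $u_{y(l')}(\hat h_{l'})$. Then $h_{l'}\preceq h_{\chi(l')}$, so each $k_{v'}$ takes its values in $V$. It has positive duration, since $r_{v'}>0$ and its cost is finite. The numbers
$$a_{v'v}=r_{v'}\,\zeta_v\sigma_{v'v}\big/|\hat k_{v'}|$$
complete $(k_{v'})$ and $\chi$ to a plan. By homogeneity and (6),
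$$c(r_{v'},|\hat k_{v'}|)=\sum_vc(a_{v'v},\zeta_v\sigma_{v'v})=\sum_v\alpha_v\,c(a_{v'v},\sigma_{v'v}).$$
So this plan has finite energy, and the value of the schedule is $\Lambda(m,E)\ge\xi$. Hence $t(u)(\emptyset)\ge\xi>T(u)(\emptyset)$.

*Case $p=1$.* By (T) and equality in (M), every tree $S$ provably equals $\tau_{b_S}\mu_S$. Since $t\le T$ is not provable, $(\mu_T,b_T)$ lies outside the closed convex set
$$\operatorname{conv}\{(\mu_{S_i},b_{S_i})\mid 1\le i\le n\}+\{0\}\times[0,\infty).$$
Separate them by a functional $(\varphi,\alpha)$. As above we may take $\alpha>0$, and after scaling $\alpha=1$. The constant functions $u_y=\varphi_y$ satisfy
$$T(u)=\langle\mu_T,\varphi\rangle+b_T<\min_i\big(\langle\mu_{S_i},\varphi\rangle+b_{S_i}\big)=t(u).$$

This proves the first assertion, so the interpretation is faithful. It is full by (4), and it is isometric by the first assertion and Proposition 6. ∎

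### B Proofs of Section 4

*Proof of Lemma 15.* Let $t$ be a component of an affine diagram $X\to Y$. Then $t=t(e_Y)$ is provable. In $\mathbb H_p$, Definition 14 gives
$$t(F,\dots,F)=F,\qquad t(u+_{1/2}u')=t(u)+_{1/2}t(u')\quad\text{for $Y$-short }u,u'. \tag{7}$$
Write $t=T_1\wedge\dots\wedge T_k$ with reduced trees $T_i$, and put $\mu_i=\mu_{T_i}$ and $b_i=b_{T_i}$.

Let $G(h)=|h|$. By homogeneity, $\tau_aG=G+\gamma a$, where $\gamma=\inf_\sigma(\sigma+c(1,\sigma))$ lies in $[1,\infty)$. For $\varphi\in\mathbb R^Y$, write $G+\varphi$ for the tuple $(G+\varphi_y)_y$. Induction on trees gives
$$T_i(G+\varphi)=G+\langle\mu_i,\varphi\rangle+\gamma b_i. \tag{8}$$
Taking $\varphi=0$ and using (7), some $b_i$ is zero. Say $b_1=0$, and put $\mu=\mu_1$.

Distinct points of $Y$ are at positive distance, so $G+\varphi$ and $G-\varphi$ are $Y$-short for all small $\varphi$. If $b_i=0$, then (7) and (8) give
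$$2G=t(G+\varphi)+t(G-\varphi)\le T_i(G+\varphi)+T_1(G-\varphi)=2G+\langle\mu_i-\mu,\varphi\rangle .$$
Hence $\mu_i=\mu$. A reduced tree with $b_i=0$ has no tolls, so each such $T_i$ provably equals $\mu$.

Now let $u$ be $Y$-short, with $|u_y|\le N$ for all $y$. Choose $\delta=2^{-j}$, $j\ge1$, such that $2\delta N\le\gamma b_i$ whenever $b_i>0$. The tuple $\delta u+G$ is obtained from $u$ by taking, $j$ times, the midpoint with the tuple whose components all equal $G/(1-\delta)$. All tuples involved are $Y$-short by Lemma 12. So (7) gives
$$t(\delta u+G)=\delta\,t(u)+G.$$
On the other hand, if $b_i>0$, then monotonicity and (8) give
$$T_i(\delta u+G)\ge G-\delta N+\gamma b_i\ge G+\delta N\ge\mu(\delta u+G).$$
Hence $t(\delta u+G)=\mu(\delta u+G)=\delta\mu(u)+G$. Comparing the two expressions, $t(u)=\mu(u)$.

For any bounded tuple $u$, the tuple $e_Y(u)$ is bounded and $Y$-short. So $t(e_Y)$ and $\mu(e_Y)$ agree on all bounded tuples. By Theorem 10, $t=t(e_Y)=\mu(e_Y)$ is provable. The distributions $\mu$ obtained from the components are the columns of the required matrix. ∎

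*Proof of the claim in Remark 17.* The proofs of Lemma 5, Proposition 6, Lemma 12 and the first half of Proposition 13 apply unchanged. For the second half we need a model of the new axiom.

Let $u$ be the $Y$-short tuple constructed there. Put $F_0=\min_yu_y$ and $F_1=\tau_\kappa F_0$. Since $Y$ has diameter at most $\kappa$, the order interval $[F_0,F_1]\subseteq\mathbb H_p$ contains every $u_y$. It is closed under coins and choice. Equip it with the tolls $\tau'_aF=\tau_aF\wedge F_1$.

We have $\tau'_a\tau'_bF=\tau_{a+b}F\wedge\tau_aF_1\wedge F_1=\tau'_{a+b}F$. The other laws of (T) and the inequation (M) are inherited directly. The new axiom holds because $\tau'_\kappa F=F_1$ for every $F$ in the interval.

The tuple $u$ remains $Y$-short in this model. Provability therefore implies $\mu(u)\le\tau'_\varepsilon\nu(u)\le\tau_\varepsilon\nu(u)$, and the proof of Proposition 13 continues as before. Items 1 and 2 of Theorem 16 use nothing further. ∎

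### C Proofs of Section 5

*Proof of Theorem 20.* Write $\mathbf 0$ and $\mathbf 1$ for the empty and one-point spaces. The operations give morphisms $g_1,g_2\colon\mathbf 1\to\mathbf 2+\mathbf 1$ and $\mathsf c\colon\mathbf 1\to\mathbf 0$. The second axiom says
$$g_1;(j+\mathsf c)=g_2;(j+\mathsf c). \tag{9}$$
Consider the following morphisms $\mathbf 2+\mathbf 1\to C_6$, written as triples:
$$P=(0,5,\mathsf b),\qquad M=(1,4,\mathsf c),\qquad Q=(2,3,\mathsf b).$$
We have $d(P,M)\le1$ and $d(M,Q)\le1$. Both $P$ and $Q$ factor through $j+\mathrm{id}_{\mathbf 1}$. Also $M=(\mathrm{id}_{\mathbf 2}+\mathsf c);M'$, where $M'=(1,4)\colon\mathbf 2\to C_6$.

Suppose that $\Phi$ is isometric on hom-sets and that $r;\Phi j=\mathrm{id}$. Put $e=(\Phi j;r)\otimes\mathrm{id}_{\Phi\mathbf 1}$. Then $e;\Phi P=\Phi P$ and $e;\Phi Q=\Phi Q$. The interchange law gives $e;\Phi M=\Phi(j+\mathsf c);r;\Phi M'$. By (9) and Seq,
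$$\Phi(g_1;P)\ =_1\ \Phi g_1;e;\Phi M\ =\ \Phi g_2;e;\Phi M\ =_1\ \Phi(g_2;Q).$$
So $g_1;P$ and $g_2;Q$ are at distance at most $2$ in $\mathcal K_{\mathcal U}$.

We now give an algebra in which they are at distance $3$. Its carrier is the sum $R=C_6+\{\mathsf b,\mathsf c\}+\mathbb R$, with $d(\mathsf b,\mathsf c)=1$. Regard $P,M,Q$ as points of $R^3$ with the maximum metric, and let
$$Z=\{(y,y',\mathsf c)\in R^3\mid d(y,y')\le1\}.$$
For $z\in Z$, each of $d(P,z)$ and $d(z,Q)$ is a positive integer or $\infty$. If both were $1$, then $z=M$, but $M\notin Z$ because $d(1,4)=3$. Hence $d(P,z)+d(z,Q)\ge3$.

Define operations with values in the summand $\mathbb R$ by
$$g_1(w)=\min\{3,\ d(P,w)\},\qquad g_2(w)=\min\Big\{3,\ \inf_{z\in Z}\big[d(P,z)+d(z,w)\big]\Big\}.$$
Both are nonexpansive, and they agree on $Z$ by the triangle inequality. So $R$ is an algebra for $\mathcal U$, with $g_1(P)=0$ and $g_2(Q)=3$.

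The inclusion $C_6\to R$ extends to a nonexpansive homomorphism from the free algebra. Hence $g_1;P$ and $g_2;Q$ are at distance at least $3$ in $\mathcal K_{\mathcal U}$, a contradiction. ∎
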